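\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\D}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\PV}{PV}
\DeclareMathOperator{\dive}{div}

\title[Conditional regularity for Vlasov--Poisson--Boltzmann]{Conditional regularity for the Vlasov--Poisson--Boltzmann system without cut-off}
\author{Claude}
\date{Autonomous unpublished manuscript}

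\begin{document}

\begin{abstract}
We prove that large solutions of the Vlasov--Poisson--Boltzmann system without cut-off satisfy $C^\infty$ estimates, with rapid decay in velocity, as long as their mass, energy and entropy densities remain under control. For very soft potentials a bound on the solution is also required. The result covers every strength of the angular singularity, including the range in which the force term has higher order than the collisional diffusion. The interaction may be repulsive or attractive, and external electric and magnetic fields are allowed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A rarefied gas whose particles carry a charge, or feel each other's gravity, is driven both by binary collisions and by the mean field that it generates. The Vlasov--Poisson--Boltzmann system is the basic kinetic model that accounts for the two effects. In dimension $d\ge2$ and on the torus $\T^d=\R^d/\mathbb Z^d$, it reads
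\begin{equation}\label{e:vpb}
\partial_tf+v\cdot\nabla_xf+F\cdot\nabla_vf=Q(f,f)\qquad\text{for }(t,x,v)\in[0,T)\times\T^d\times\R^d,
\end{equation}
with the force
\begin{equation}\label{e:force}
F=E(t,x)+\Omega(t,x)v,\qquad E=E_{\rm ext}-\nabla\phi,\qquad-\Delta\phi=\varsigma\Big(\rho-\int_{\T^d}\rho\dd x\Big),\qquad\rho=\int_{\R^d}f\dd v.
\end{equation}
The constant $\varsigma\in\R$ is positive for a plasma and negative for a gravitating gas. The vector field $E_{\rm ext}$ and the skew-symmetric matrix $\Omega$ are given. They are smooth, with all derivatives bounded on $[0,\infty)\times\T^d$. The term $\Omega v$ represents a magnetic or Coriolis force.

The collision operator is
\[
Q(g,h)=\int_{\R^d}\int_{S^{d-1}}\big(g(v_*')h(v')-g(v_*)h(v)\big)B\dd\sigma\dd v_*,\qquad v',v_*'=\frac{v+v_*}2\pm\frac{|v-v_*|}2\sigma.
\]
Let $\theta$ be the angle between $\sigma$ and $v-v_*$. After the usual symmetrization, which leaves $Q(f,f)$ unchanged, $B$ vanishes for $\theta>\pi/2$. We assume that
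\begin{equation}\label{e:B}
B=|v-v_*|^\gamma b(\theta),\qquad b(\theta)\approx\theta^{-(d-1)-2s}\ \text{ on }(0,\pi/2],\qquad0<s<1,\quad-d<\gamma\le2-2s.
\end{equation}

When $F=0$ and $\gamma+2s\ge0$, Imbert and Silvestre \cite{IS} proved that a solution stays smooth while its macroscopic densities are under control. We ask whether this principle survives the presence of a field. The obstacle is the order of the force term. Collisions act as a diffusion of order $2s$ in $v$, whereas $F\cdot\nabla_v$ has order one. For inverse power laws in three dimensions, $\gamma=1-4s$, so that $\gamma+2s\ge0$ means $s\le1/2$. In the whole physical range of \cite{IS}, the force is therefore critical or supercritical. The local H\"older and Schauder estimates \cite{ISwh,ISsch} on which that work rests do not allow such a term, and supercritical drifts can destroy continuity in related equations \cite{SVZ}.

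We show that the answer is nevertheless positive, under the same macroscopic hypothesis.

\begin{ass}[Macroscopic bounds]\label{a:hydro}
For all $(t,x)\in[0,T)\times\T^d$,
\[
0<m_0\le\int_{\R^d}f\dd v\le M_0,\qquad\int_{\R^d}f|v|^2\dd v\le W_0,\qquad\int_{\R^d}f\ln f\dd v\le H_0.
\]
If $\gamma+2s<0$, we also require $f\le N_\infty$.
\end{ass}

\begin{thm}[Global regularity estimates]\label{t:main}
Let $f$ be a solution of \eqref{e:vpb}--\eqref{e:force} in the sense of Definition~\ref{d:sol}, with $B$ as in \eqref{e:B}, and let Assumption~\ref{a:hydro} hold. Then for every derivative $D^k$ in $(t,x,v)$, every $q\ge0$ and every $\tau>0$,
\[
\|\br v^qD^kf\|_{L^\infty([\tau,T)\times\T^d\times\R^d)}\le C.
\]
If $\gamma>0$, the constant $C$ depends only on $k,q,\tau,d,B,\varsigma$, the bounds on $E_{\rm ext}$, $\Omega$ and their derivatives, and the constants in Assumption~\ref{a:hydro}. If $\gamma\le0$, it also depends on finitely many of the numbers $\sup_{x,v}\br v^nf(0,x,v)$, $n\ge0$. If $\gamma\le-1$, it also depends on an upper bound for $T$.
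\end{thm}

No smallness is required, and nothing is assumed about the self-consistent field. As in \cite{IS}, the theorem is an a priori estimate, and Assumption~\ref{a:hydro} is a hypothesis that we do not prove.

\begin{remark}
The threshold $\gamma=-1$ comes from the tail of the distribution. At a large velocity, collisions damp a polynomial tail at the rate $|v|^\gamma$, and the electric field feeds it at the rate $|v|^{-1}$. The estimates are uniform in time for all three-dimensional inverse power laws with $s<1/2$.
\end{remark}

\subsection{Consequences of the main theorem}

If $T<\infty$ and Assumption~\ref{a:hydro} holds, then $f$ and the field extend smoothly up to $t=T$. For $\gamma+2s\ge0$, a loss of smoothness must therefore come with vacuum or with a blow-up of one of the three macroscopic densities.

The uniformity in time also determines the long-time behavior of a plasma.

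\begin{cor}[Convergence to equilibrium]\label{c:eq}
In the setting of Theorem~\ref{t:main}, let $T=\infty$, $\gamma>-1$, $\varsigma\ge0$, $E_{\rm ext}=0$ and $\Omega=0$. Let $M(v)$ be the Maxwellian with the same total mass and momentum as $f$, and whose kinetic energy equals the total (kinetic plus electrostatic) energy of $f$. Then, for all $k$ and $q$,
\[
\|\br v^qD^k_{x,v}(f(t)-M)\|_{L^\infty}\to0\qquad\text{as }t\to\infty.
\]
\end{cor}

\subsection{Open problems}

We do not treat the Vlasov--Maxwell--Boltzmann system, where a bound on $\rho$ no longer gives a H\"older continuous field. Nor do we treat weak solutions, mixtures or bounded domains. We do not know whether the dependence on $T$ is necessary when $\gamma\le-1$.

\subsection{Previous regularity results}

Without a force, the closest result is \cite{IS}, which completes the program of \cite{Sil,ISwh,ISsch,IMS}. Its estimates were adapted to very soft potentials, under weighted $L^\infty$ bounds, in \cite{HST}. Other conditions that prevent blow-up are given in \cite{FRW,GHS}. All of these works concern the case $F=0$.

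For the Vlasov--Poisson--Boltzmann system with cut-off, large renormalized solutions were constructed in \cite{Lions,Mischler}, and classical solutions near a Maxwellian in \cite{Guo}. Without cut-off, existence and smoothing near a Maxwellian were obtained in \cite{DL,Deng}. To our knowledge, regularity conditional on macroscopic bounds was open for this system, and for $s\le1/2$ it was open even for a prescribed smooth potential.

\subsection{Strategy of proof}

The central tool is the change of variables of \cite[Section 5]{IS}, which has a precursor for the Landau equation in \cite{CSS}. It makes the collision kernel elliptic with constants that do not depend on the velocity. It thus yields a single H\"older exponent for all $v$. The proof has four parts.

\begin{itemize}
\item A maximum principle in the spirit of \cite{Sil,IMS} shows that $f$ is bounded and decays rapidly (Section~\ref{s:prelim}).
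\item We center the change of variables on a curved characteristic instead of a straight line (Section~\ref{s:cov}). Following the flow is a known device for fractional drift-diffusion \cite{CV,Sil12}. Here only the oscillation of $F$ remains, and it is $O(\ell)$ on a cylinder of size $\ell$.
\item The remaining drift is still outside the scope of \cite{ISwh}, so we put it in the source term. This gives a H\"older estimate at every scale $\ell$ for which $|\nabla_vf|\le\ell^{-1-2s}$. We then prove a Schauder-type estimate that includes the force (Section~\ref{s:global}). It is related to the estimates with frozen, time-dependent coefficients in \cite{HWZ,CMP,HW}.
\item Together these give the implication
\[
|\nabla_vf|\le\ell^{-1-2s}\quad\Longrightarrow\quad|\nabla_vf|\le C\ell^{-1},
\]
with $C$ independent of $\ell$. The gap between the two exponents forces a bound on $\nabla_vf$, and higher derivatives follow (Section~\ref{s:proof}).
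\end{itemize}

\subsection{Notation}

We write $\br v=(1+|v|^2)^{1/2}$ and $\D=\partial_t+v\cdot\nabla_x+F\cdot\nabla_v$. Functions on $\T^d$ are viewed as periodic functions on $\R^d$. For $z=(x,v)$ and $a=(y,w)$ in $\R^{2d}$, we set
\[
\|a\|=\max\big(|y|^{1/(1+2s)},|w|\big),\qquad\delta_ag(z)=g(z+a)-g(z),\qquad\delta_a^2g=\delta_ag+\delta_{-a}g,
\]
and $\delta_w=\delta_{(0,w)}$. For a multi-index $k=(k_x,k_v)$, we put $\deg k=(1+2s)|k_x|+|k_v|$. The constants $c$, $C$, and those implicit in $\lesssim$ and $\approx$, depend only on the quantities allowed in Theorem~\ref{t:main} and on the exponents in the statement at hand.

\section{Preliminary estimates}\label{s:prelim}

\begin{defn}\label{d:sol}
A \emph{solution} is a nonnegative function $f\in C^\infty([0,T)\times\T^d\times\R^d)$ that satisfies \eqref{e:vpb}--\eqref{e:force} pointwise, and such that $\br v^qD^kf$ is bounded on $[0,T']\times\T^d\times\R^d$ for all $k$, $q$ and $T'<T$.
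\end{defn}

These bounds are used only qualitatively. From now on, $f$ is a solution that satisfies Assumption~\ref{a:hydro}.

\subsection{The force}

Since $\rho\le M_0$, elliptic regularity bounds $\nabla\phi$ in every H\"older space of exponent less than one. Using the exponent $1/(1+2s)$ and the skew-symmetry of $\Omega$, we get
\begin{equation}\label{e:F}
|E|\lesssim1,\qquad|F(t,z+a)-F(t,z)|\lesssim\br v\|a\|,\qquad\dive_vF=0,\qquad v\cdot F=v\cdot E.
\end{equation}

\subsection{The Boltzmann kernel}

We use the Carleman representation and the cancellation lemma in the form given in \cite[Sections 4 and 5]{Sil} and \cite[Lemma 3.6]{ISwh}. For functions $g,h$ of $v$,
\begin{gather}
Q(g,h)(v)=\frac12\int_{\R^d}\delta_w^2h(v)K_g(v,w)\dd w+c_b\,(g*|\cdot|^\gamma)(v)\,h(v),\label{e:Q}\\
K_g(v,w)=|w|^{-d-2s}\int_{u\perp w,\ |u|\ge|w|}g(v+u)|u|^{\gamma+2s+1}A(|w|/|u|)\dd u,\label{e:K}\\
\PV\int_{\R^d}\big(K_g(v,w)-K_g(v+w,w)\big)\dd w=c_b\,(g*|\cdot|^\gamma)(v).\label{e:cancel}
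\end{gather}
Here $c_b>0$ and $A\approx1$. The constraint $|u|\ge|w|$ expresses $\theta\le\pi/2$. The kernel is even in $w$, and $Q$ commutes with translations. Exchanging the order of integration in \eqref{e:K} gives the first identity below. The pre-post collisional change of variables gives the second.
\begin{align}
\int\Phi(w)K_g(v,w)\dd w&=\int g(v+u)|u|^\gamma\int_{y\perp u,\ |y|\le1}\Phi(|u|y)\frac{A(|y|)}{|y|^{d-1+2s}}\dd y\dd u,\label{e:swap}\\
\int\Phi(w)K_g(v+w,w)\dd w&=\iint g(v_*)\Phi(v'-v)B\dd\sigma\dd v_*.\label{e:dual}
\end{align}

\begin{lemma}[Upper bound]\label{l:upper}
Let $q_1=3d+8$ and $|g|\le\br\cdot^{-q_1}$. Then
\[
|K_g(v,w)|\lesssim\br v^{\gamma+2s+1}\big(|w|^2+(v\cdot w)^2\big)^{-(d+2s)/2}.
\]
Moreover $|(g*|\cdot|^\kappa)(v)|\lesssim\br v^\kappa$ for each $\kappa\in(-d,2]$.
\end{lemma}

\begin{proof}
In $\R^n$ one has $\int\br y^{-p}|y-v|^\kappa\dd y\lesssim\br v^\kappa$ if $\kappa>-n$ and $p>n+\kappa_+$; see \cite[Lemma 2.4]{IS}. This gives the second claim.

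For the first, let $\kappa=\gamma+2s+1\in(1-d,3]$ and write $v=\lambda w/|w|+v_\perp$ with $v_\perp\perp w$. For $u\perp w$ we have $\br{v+u}^{-q_1}\le\br\lambda^{-2d-5}\br{v_\perp+u}^{-d-3}$. The integral in \eqref{e:K} is thus bounded by a multiple of
\[
\br\lambda^{-2d-5}\br{v_\perp}^\kappa\lesssim\br v^\kappa\br\lambda^{|\kappa|-2d-5}\le\br v^\kappa\br\lambda^{-d-2s}.
\]
Finally, $|w|^2\br\lambda^2=|w|^2+(v\cdot w)^2$.
\end{proof}

The next lemma is the cone of nondegeneracy of \cite{Sil}. We repeat its proof because of the constraint $|u|\ge|w|$.

\begin{lemma}[Cone of nondegeneracy]\label{l:cone}
There is $\eps_0\in(0,1]$ such that, for every $(t,x,v)$, there is a symmetric cone $\Xi\subset\R^d$ with $|\Xi\cap B_1|\gtrsim\br v^{-1}$ on which $|v\cdot w|\lesssim|w|$ and
\[
K_f(v,w)\gtrsim\br v^{\gamma+2s+1}|w|^{-d-2s}\qquad\text{for }|w|\le\eps_0.
\]
\end{lemma}

\begin{proof}
Assumption~\ref{a:hydro} bounds $\int f\ln_+f\dd v$, so that
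\begin{equation}\label{e:ui}
\int_{\{f>L\}}f\dd v\lesssim1/\ln L\qquad\text{for }L\ge2.
\end{equation}
With the bounds on mass and energy, this shows that $f\gtrsim1$ on a set of measure $\gtrsim1$ inside a fixed ball $B_R$. For $\eps_0$ small, removing $B_{\eps_0}(v)$ leaves a set $S$ with $|S|\gtrsim1$, at distance $\approx\br v$ from $v$.

For $\omega\in S^{d-1}$, let $\mathsf a(\omega)$ be the $(d-1)$-dimensional measure of $S\cap(v+\omega^\perp)$. This function is even and bounded. It is supported in the band $|v\cdot\omega|\le R$, whose measure is $\lesssim\br v^{-1}$. Also
\[
\int_{S^{d-1}}\mathsf a\dd\omega=|S^{d-2}|\int_S|v_1-v|^{-1}\dd v_1\gtrsim\br v^{-1}.
\]
Hence $\mathsf a\gtrsim1$ on a set of directions of measure $\gtrsim\br v^{-1}$. The cone generated by this set has the required properties, by \eqref{e:K}.
\end{proof}

\subsection{Decay estimates}

In the next two lemmas, $(t,x)$ is fixed.

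\begin{lemma}\label{l:max}
Let $\gamma+2s\ge0$, and suppose that $f$ attains its maximum $m$ at $v$. There is a constant $m_1$ such that $Q(f,f)(v)\le-c\,m^{1+2s/d}$ whenever $m\ge m_1$.
\end{lemma}

\begin{proof}
The set of $w\in B_1$ with $f(v+w)>m/2$ has measure $\lesssim m^{-1}\br v^{-2}$. Take $r=C m^{-1/d}$ with $C$ large; then $r\le\eps_0$ for large $m$. On at least half of $\Xi\cap B_r$ we have $f(v+w)\le m/2$. By Lemma~\ref{l:cone}, the first term of \eqref{e:Q} is at most $-c\,m^{1+2s/d}\br v^{\gamma+2s}$.

If $\gamma\ge0$, the second term is $\lesssim m\br v^\gamma$, and we are done. If $-2s\le\gamma<0$, we split the convolution at $|u|=\delta m^{-1/d}$ and according to whether $f>L$. By \eqref{e:ui},
\[
(f*|\cdot|^\gamma)(v)\lesssim\big(\delta^{d+\gamma}+\delta^\gamma/\ln L\big)m^{-\gamma/d}+L.
\]
Since $-\gamma\le2s$, we conclude by choosing $\delta$ small, then $L$ large, and then $m_1$ large.
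\end{proof}

\begin{lemma}\label{l:contact}
Let $q$ be large enough. Suppose that $f\le N\br\cdot^{-q}$, with equality at a point $v$ with $|v|\ge R_q$. Then
\[
Q(f,f)(v)\le-|v|^\gamma f(v)\quad\text{if }\gamma>-1,\qquad Q(f,f)(v)\le C_qf(v)\quad\text{if }\gamma\le-1.
\]
The constants $R_q\ge1$ and $C_q$ do not depend on $N$. If $\gamma<0$, they depend on an upper bound for $\|f\|_{L^\infty}$.
\end{lemma}

\begin{proof}
Let $\omega(v_1)=(\br v/\br{v_1})^q$ for $|v_1|\ge|v|/4$, and $\omega(v_1)=0$ otherwise. Then $\omega(v)=1$, and $f\le f(v)\omega$ outside $B_{|v|/4}$. By \eqref{e:swap}, the first term of \eqref{e:Q} is at most
\begin{equation}\label{e:split}
f(v)\int f(v+u)|u|^\gamma J(u)\dd u+\int_{|v+w|<|v|/4}f(v+w)K_f(v,w)\dd w,
\end{equation}
where
\[
J(u)=\frac12\int_{y\perp u,\ |y|\le1}\delta^2_{|u|y}\omega(v)\frac{A(|y|)}{|y|^{d-1+2s}}\dd y.
\]
Since $|\delta_w^2\omega(v)|\le C_q\min(1,|w|^2/|v|^2)$, we always have $J(u)\le C_q(|u|/|v|)^{2s}$.

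Suppose that $|v+u|\le\eps|v|$ with $\eps\le1/2$. For $y\perp u$,
\[
\omega(v+|u|y)=(1+\lambda|y|^2+2\zeta\cdot y)^{-q/2},\qquad\lambda=\frac{|u|^2}{\br v^2},\quad\zeta=\frac{|u|(v+u)}{\br v^2}.
\]
As $\eps\to0$ and $|v|\to\infty$, we have $(\lambda,\zeta)\to(1,0)$. By dominated convergence, $J(u)$ tends uniformly to $-\Theta_q$, where
\[
\Theta_q=\int_{y\in\R^{d-1},\ |y|\le1}(1-\br y^{-q})\frac{A(|y|)}{|y|^{d-1+2s}}\dd y.
\]
Note that $\Theta_q\to\infty$ as $q\to\infty$. Fix $\eps_q$ and $R_q$ so that $J\le-\Theta_q/2$ in this region, and so that the ball $B_{\eps_qR_q}$ carries mass at least $m_0/2$.

In the second integral of \eqref{e:split}, $|w|\ge3|v|/4$. If $u\perp w$ and $|u|\ge|w|$, then $|v\cdot u|=|(v+w)\cdot u|\le|u|^2/3$, and so $|v+u|^2\ge|v|^2+|u|^2/3$. It follows that
\[
f(v+u)\le f(v)\big(1+|u|^2/(6|v|^2)\big)^{-q/2}.
\]
By \eqref{e:K}, $K_f(v,w)\le C|v|^\gamma f(v)$, with $C$ independent of $q\ge d+3$.

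Put $I_\kappa=\int_{|v_1|>\eps_q|v|}f(v_1)|v_1-v|^\kappa\dd v_1$. Adding the second term of \eqref{e:Q}, we have shown that
\[
Q(f,f)(v)\le f(v)\Big[(C-c\,\Theta_q)|v|^\gamma+C_q\big(I_\gamma+|v|^{-2s}I_{\gamma+2s}\big)\Big],
\]
with $c$ and $C$ independent of $q$. We take $q$ so large that $c\,\Theta_q\ge C+2$.

The energy bound gives $I_\kappa\le C_q|v|^{\kappa-2}$ for $0\le\kappa\le2$. For $-d<\kappa<0$, interpolation between the energy bound and $\|f\|_{L^\infty}$ gives $I_\kappa\le C_q|v|^{-2(1+\kappa/d)}$. Thus $I_\kappa$ is always bounded, and it is $o(|v|^\kappa)$ when $\kappa>-1$, because $d\ge2$. Enlarging $R_q$ finishes the proof.
\end{proof}

\begin{prop}[Decay in velocity]\label{p:decay}
For all $q\ge0$ and $\tau>0$, we have $f\le C\br v^{-q}$ on $[\tau,T)\times\T^d\times\R^d$. The constant has the dependence stated in Theorem~\ref{t:main}.
\end{prop}

\begin{proof}
We compare $f$ with $N(t)\br v^{-q}$. At a first contact point, $\nabla_xf=0$ and $\nabla_vf=-qv\br v^{-2}f$. By \eqref{e:F},
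\begin{equation}\label{e:touch}
\frac{N'}N\le\frac{Q(f,f)}f+\frac{Cq}{\br v}.
\end{equation}

First take $q=0$ and $\gamma+2s\ge0$. Lemma~\ref{l:max} excludes contact for $N=m_1+Ct^{-d/(2s)}$ with $C$ large. It also excludes contact for any constant $N>\max(m_1,\|f(0)\|_{L^\infty})$. Hence $f\lesssim1+t^{-d/(2s)}$ if $\gamma>0$. If $\gamma\le0$, then $f\lesssim1$, either by this argument or by Assumption~\ref{a:hydro}.

Now let $q$ be large, as in Lemma~\ref{l:contact}, and let $N_0$ be a large constant.

If $\gamma>0$, take $N=N_0(1+t^{-p})$ with $p=d/(2s)+q/\gamma$. At a contact point, the $L^\infty$ bound forces $\br v^\gamma\gtrsim N_0^{\gamma/q}(1+1/t)$. Then \eqref{e:touch} gives $-p/t\le-|v|^\gamma+Cq/\br v$, which fails for large $N_0$.

If $-1<\gamma\le0$, take $N=N_0$. A contact point has $\br v^q\gtrsim N_0$, and \eqref{e:touch} gives $0\le-|v|^\gamma+Cq/\br v$. This again fails for large $N_0$.

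If $\gamma\le-1$, take $N=N_0e^{\Lambda t}$. A contact point has $|v|\ge R_q$, and \eqref{e:touch} fails if $\Lambda>C_q+Cq$.
\end{proof}

\section{Kinetic H\"older spaces at a given scale}\label{s:holder}

Fix a scale $\ell\in(0,1]$. For a function $g$ of $z=(x,v)$ and for $q\in\R$, let $\|g\|_{0,q}=\sup\br v^q|g|$. For $0<\mu<2$, let
\[
\|g\|_{\mu,q}=\|g\|_{0,q}+\sup_{0<\|a\|\le\ell}\left(\frac{\|\delta_ag\|_{0,q}}{(\|a\|/\ell)^{\mu/2}}+\frac{\|\delta_a^2g\|_{0,q}}{(\|a\|/\ell)^\mu}\right).
\]
If $q=0$, the bounds on the differences extend to all $a$, up to a factor $4$. \emph{No constant below depends on $\ell$.}

Let $\chi$ be an even Schwartz function on $\R^{2d}$ whose Fourier transform has compact support and equals one near the origin. We write $\chi_r(y,w)=r^{-d(2+2s)}\chi(r^{-1-2s}y,r^{-1}w)$, and likewise for other functions. Set $\psi=\chi_{1/2}-\chi$. The support of $\hat\psi$ is compact and does not contain the origin.

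\begin{lemma}\label{l:norms}
For $0<\mu<2$, $0<\vartheta<1$ and $q,q'\in\R$,
\begin{gather}
\|g\|_{\vartheta\mu,\,\vartheta q+(1-\vartheta)q'}\lesssim\|g\|_{\mu,q}^\vartheta\|g\|_{0,q'}^{1-\vartheta},\qquad\|gh\|_{\mu,q+q'}\lesssim\|g\|_{\mu,q}\|h\|_{\mu,q'},\label{e:interp}\\
\|g\|_{\mu,q}\lesssim\|g\|_{0,q}+\sup_{0<r\le\ell}(r/\ell)^{-\mu}\|\psi_r*g\|_{0,q}.\label{e:LP}
\end{gather}
\end{lemma}

\begin{proof}
The first inequality follows by taking geometric means of the two available bounds on each difference. The second follows from
\[
\delta_a^2(gh)=g\,\delta_a^2h+h\,\delta_a^2g+\delta_ag\,\delta_ah+\delta_{-a}g\,\delta_{-a}h.
\]
For \eqref{e:LP}, write $g=\chi_\ell*g+\sum_{j\ge0}\psi_{2^{-j}\ell}*g$. Each term $G$, of scale $r$, equals $\tilde\chi_r*G$ for a fixed Schwartz function $\tilde\chi$. Hence $\|\delta_a^iG\|_{0,q}\lesssim\min(1,\|a\|/r)^i\|G\|_{0,q}$ for $i=1,2$. We sum over the dyadic scales, using $\mu/2<1$ for $i=1$ and $\mu<2$ for $i=2$.
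\end{proof}

\begin{lemma}[Bounds for the bilinear operator]\label{l:bilinear}
Let $q\ge0$ and $2s<\mu<2$. Then
\begin{equation}\label{e:Q0}
\ell^{2s}\|Q(g,h)\|_{0,q-3}\lesssim\|g\|_{0,q+q_1}\|h\|_{\mu,q}.
\end{equation}
If $0<\mu'<\mu-2s$, then also
\begin{equation}\label{e:Qmu}
\ell^{2s}\|Q(g,h)\|_{\mu'/2,q-3}\lesssim\|g\|_{\mu',q+q_1}\|h\|_{\mu,q}.
\end{equation}
\end{lemma}

\begin{proof}
Normalize both norms on the right of \eqref{e:Q0} to one. For $|w|\le\ell$ we use $|\delta_w^2h(v)|\le\br v^{-q}(|w|/\ell)^\mu$. For $|w|>\ell$ we use that, when $u\perp w$,
\[
|v+u|^2+|v+w|^2=|v|^2+|v+u+w|^2\ge|v|^2.
\]
This gives $|g(v+u)h(v\pm w)|\le\br v^{-q}\br{v+u}^{-q_1}$. Lemma~\ref{l:upper} now bounds $|Q(g,h)(v)|$ by a multiple of
\[
\br v^{3-q}\Big(1+\int\min\big(1,(|w|/\ell)^\mu\big)|w|^{-d-2s}\dd w\Big)\lesssim\br v^{3-q}\ell^{-2s}.
\]

For \eqref{e:Qmu}, write $\delta_aQ(g,h)=Q(\delta_ag,h(\cdot+a))+Q(g,\delta_ah)$ with $\|a\|\le\ell$. By \eqref{e:interp},
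\[
\|\delta_ah\|_{\mu-\mu',q}\lesssim(\|a\|/\ell)^{\mu'/2}\|h\|_{\mu,q}.
\]
We apply \eqref{e:Q0} to both terms, with exponent $\mu-\mu'$ in the second. This bounds the first differences of $Q(g,h)$ with exponent $\mu'/2$, and hence its second differences with the same exponent.
\end{proof}

\section{The change of variables}\label{s:cov}

From now on we work in the time interval $[\tau,T)$, where Proposition~\ref{p:decay} applies.

\subsection{The local H\"older estimate}

Let $Q_1=(-1,0]\times B_1\times B_1$. Consider the equation
\begin{equation}\label{e:class}
\partial_tu+v\cdot\nabla_xu=\PV\int_{\R^d}\big(u(t,x,v')-u(t,x,v)\big)K(t,x,v,v')\dd v'+S\qquad\text{in }Q_1,
\end{equation}
with a kernel $K\ge0$ that satisfies the following conditions uniformly in $(t,x)$.
\begin{itemize}
\item[(K1)] For all $v$ and $w$, $K(v,v+w)=K(v,v-w)\le\Lambda|w|^{-d-2s}$.
\item[(K2)] For each $v$, $K(v,v+w)\ge\lambda|w|^{-d-2s}$ on a symmetric cone that meets $B_1$ in measure at least $\lambda$.
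\item[(K3)] For $v\in B_2$, $\big|\PV\int_{B_{1/4}}(K(v,v+w)-K(v+w,v))\dd w\big|\le\Lambda$.
\item[(K4)] If $s\ge1/2$, then $\big|\PV\int_{B_\delta}wK(v+w,v)\dd w\big|\le\Lambda(1+\delta^{1-2s})$ for $v\in B_2$ and $\delta\le1/4$.
\end{itemize}

\begin{thm}[Local H\"older estimate \cite{ISwh}]\label{t:dg}
Let $u$ be a smooth solution of \eqref{e:class} that is bounded on $(-1,0]\times B_1\times\R^d$. There are $\alpha\in(0,1)$ and $C$, depending only on $d,s,\lambda,\Lambda$, such that
\[
|u(0,z)-u(0,0)|\le C\|z\|^\alpha\big(\|u\|_{L^\infty((-1,0]\times B_1\times\R^d)}+\|S\|_{L^\infty(Q_1)}\big)\qquad\text{for }\|z\|<1/2.
\]
\end{thm}

This is a special case of the H\"older estimate of \cite{ISwh}, as stated in \cite[Theorem 4.2]{IS}. The boundedness, cancellation and directional nondegeneracy conditions listed there are immediate from (K1)--(K4). The coercivity condition follows from (K1)--(K3) and \cite[Theorem 1.3]{CS}, as in \cite[Section 5]{IS}.

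\subsection{Following a characteristic}

Fix $(t_0,x_0,v_0)$ and put $V=\br{v_0}$. Let $X$ solve
\[
\ddot X=F(t,X,\dot X),\qquad X(t_0)=x_0,\quad\dot X(t_0)=v_0.
\]
By \eqref{e:F}, for $|t-t_0|\le1$,
\begin{equation}\label{e:char}
\br{\dot X(t)}\approx V,\qquad|\dot X(t)-v_0|\lesssim V|t-t_0|.
\end{equation}
Given $r,\varkappa>0$ and an invertible matrix $T_0$, define
\begin{equation}\label{e:T}
\cT(t,x,v)=(\bar t,\bar x,\bar v)=\big(\bar t,\ X(\bar t)+\varkappa r^{1+2s}T_0x,\ \dot X(\bar t)+rT_0v\big),\qquad\bar t=t_0+\varkappa r^{2s}t.
\end{equation}
The chain rule gives, for any smooth $g$,
\begin{equation}\label{e:chain}
(\partial_t+v\cdot\nabla_x)(g\circ\cT)=\varkappa r^{2s}\big[(\D g)\circ\cT-\tilde F\cdot(\nabla_vg)\circ\cT\big],
\end{equation}
where $\tilde F(t,x,v)=F(\cT(t,x,v))-F(\cT(t,0,0))$.

\subsection{Ellipticity after the change of variables}

In this subsection we choose
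\begin{equation}\label{e:choice}
T_0=(I+v_0\otimes v_0)^{-1/2},\qquad\varkappa=V^{-\gamma-2s}.
\end{equation}
This is a smooth version of the choice made in \cite{IS}. It satisfies $|T_0^{-1}w|^2=|w|^2+(v_0\cdot w)^2$, $\det T_0=1/V$, $\|T_0\|\le1$ and $\|T_0^{-1}\|=V$. We define
\[
\bar K(t,x,v,v+w)=\begin{cases}\varkappa r^{d+2s}V^{-1}K_{f(\bar t,\bar x,\cdot)}(\bar v,rT_0w)&\text{if }|v|<10\text{ and }|w|\le1,\\|w|^{-d-2s}&\text{otherwise.}\end{cases}
\]

\begin{prop}[Change of variables]\label{p:cov}
There is $c_0>0$ with the following property. Suppose that $r\le c_0$, $\varkappa r^{2s}V\le c_0$ and $[t_0-\varkappa r^{2s},t_0]\subset[\tau,T)$. Then $\bar K$ satisfies (K1)--(K4), with constants independent of $r$ and $(t_0,x_0,v_0)$. Moreover, $u=f\circ\cT$ solves \eqref{e:class} with $K=\bar K$ and
\begin{equation}\label{e:S}
|S|\lesssim1+\varkappa r^{2s}|\tilde F|\,|(\nabla_vf)\circ\cT|\qquad\text{in }Q_1.
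\end{equation}
\end{prop}

\begin{proof}
For small $c_0$, we have $r\le\eps_0$, and \eqref{e:char} gives $|\bar v-v_0|\le2$ when $|v|<10$. By Lemma~\ref{l:upper},
\begin{equation}\label{e:ptw}
K_f(v_1,y)\lesssim V^{\gamma+2s+1}|T_0^{-1}y|^{-d-2s}\qquad\text{for }|v_1-v_0|\le3\text{ and all }y\in\R^d.
\end{equation}
This proves (K1). It also shows that changing the kernel for $|w|>1$ produces a bounded source term. The second term of \eqref{e:Q} contributes $O(\varkappa r^{2s}V^\gamma)=O(1)$. With \eqref{e:chain}, we obtain \eqref{e:S}.

\emph{Proof of (K2).} Let $\Xi$ be the cone of Lemma~\ref{l:cone} at $(\bar t,\bar x,\bar v)$. Since $|T_0w|\le|w|$, we have $\bar K\gtrsim|w|^{-d-2s}$ on $T_0^{-1}\Xi$. For $y\in\Xi$ we have $|v_0\cdot y|\lesssim|y|$, and so $|T_0^{-1}y|\lesssim|y|$. Hence $T_0^{-1}\Xi\cap B_1$ contains $T_0^{-1}(\Xi\cap B_c)$, whose measure is $V|\Xi\cap B_c|\gtrsim1$.

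\emph{Principal values.} We have $K_f(\bar v\pm y,y)=K_{f(\cdot\pm y)}(\bar v,y)$. Since $f$ is a Schwartz function of $v$, Lemma~\ref{l:upper} applies to its first and second differences. After symmetrization in $y$, the integrands in (K3) and (K4) are therefore $O(|y|^{2-d-2s})$. It thus makes no difference whether we remove small balls or small ellipsoids.

\emph{Proof of (K3).} The integral in question is
\[
\varkappa r^{2s}\PV\int_{|T_0^{-1}y|<r/4}\big(K_f(\bar v,y)-K_f(\bar v+y,y)\big)\dd y.
\]
By \eqref{e:cancel}, the integral over all of $\R^d$ is $O(V^\gamma)$. By \eqref{e:ptw}, the region $|T_0^{-1}y|\ge r/4$ contributes $O(V^{\gamma+2s}r^{-2s})$, except for the term $K_f(\bar v+y,y)$ with $|y|>1$. For that term, \eqref{e:dual} and $|v'-v|=|v-v_*|\sin(\theta/2)$ give
\[
\int_{|y|>1}K_f(\bar v+y,y)\dd y\lesssim(f*|\cdot|^{\gamma+2s})(\bar v)\lesssim V^{\gamma+2s}.
\]
All three contributions are bounded after multiplication by $\varkappa r^{2s}$.

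\emph{Proof of (K4).} The integral in question is
\[
\varkappa r^{2s-1}T_0^{-1}\PV\int_{|T_0^{-1}y|<r\delta}y\,K_f(\bar v+y,y)\dd y.
\]
We enlarge the domain to the ball $|y|<r\delta$. By \eqref{e:ptw}, the error is at most a multiple of
\[
\int_{|w|\ge\delta,\ |T_0w|<\delta}|w|^{1-d-2s}\dd w\lesssim\delta^{1-2s},
\]
because this domain lies in a tube of radius $\delta$. On the ball we use \eqref{e:dual}. For fixed $\theta$, the mean of $v'-v$ is $-\sin^2(\theta/2)(v-v_*)$. Therefore
\[
\Big|\PV\int_{|y|<r\delta}y\,K_f(\bar v+y,y)\dd y\Big|\lesssim(r\delta)^{2-2s}(f*|\cdot|^{\gamma+2s-1})(\bar v)\lesssim(r\delta)^{2-2s}V^{\gamma+2s-1}.
\]
This is bounded after multiplication by $\varkappa r^{2s-1}\|T_0^{-1}\|$.
\end{proof}

\section{Global H\"older and Schauder estimates}\label{s:global}

Fix $\ell\in(0,1]$ and a time $t_*$ with $[t_*-\ell^{2s},t_*]\subset[\tau,T)$. For $0<\lambda\le1$, we write
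\[
J_\lambda=[t_*-\lambda\ell^{2s},t_*],\qquad\|g\|_{\mu,q;\lambda}=\sup_{t\in J_\lambda}\|g(t)\|_{\mu,q}.
\]
Constants depend neither on $\ell$ nor on $t_*$.

\subsection{Global H\"older estimate}

The estimate is conditional on the following bound, which is removed in Section~\ref{s:proof}:
\begin{equation}\label{e:hyp}
|\nabla_vf|\le\ell^{-1-2s}\qquad\text{on }J_1\times\T^d\times\R^d.
\end{equation}

\begin{prop}[Global H\"older estimate]\label{p:holder}
There is $\alpha>0$ such that \eqref{e:hyp} implies $\|f\|_{\alpha/2,q;1/2}\le C_q$ for every $q$.
\end{prop}

\begin{proof}
Take $t_0\in J_{1/2}$ and any $(x_0,v_0)$. We use \eqref{e:T} and \eqref{e:choice} with $r=c\,\ell V^{-(d+1)/(2s)}$ and $c$ small. Since $\varkappa\le V^d$, we have $\varkappa r^{2s}V\le c^{2s}\ell^{2s}$. Thus Proposition~\ref{p:cov} applies, and all the times involved belong to $J_1$.

On $Q_1$ we have $\|(\bar x-X,\bar v-\dot X)\|\le\ell$, so that $|\tilde F|\lesssim V\ell$ by \eqref{e:F}. From \eqref{e:S} and \eqref{e:hyp},
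\[
|S|\lesssim1+\varkappa r^{2s}V\cdot\ell\cdot\ell^{-1-2s}\lesssim1.
\]
Theorem~\ref{t:dg} gives $|u(0,z)-u(0,0)|\lesssim\|z\|^\alpha$ for $\|z\|<1/2$. The same bound holds for all other $z$, because $u$ is bounded. In the original variables, this reads
\[
|\delta_af(t_0,x_0,v_0)|\lesssim V^n(\|a\|/\ell)^\alpha
\]
for a fixed exponent $n$. The exponent $\alpha$ does not depend on $v_0$, so $\|f\|_{\alpha,-n;1/2}\lesssim1$. We conclude with \eqref{e:interp} and Proposition~\ref{p:decay}.
\end{proof}

\subsection{Global Schauder estimate}

We only need a small gain of regularity, and we can afford any polynomial loss in $v$.

\begin{prop}[Schauder estimate with a force]\label{p:schauder}
Let $0<\beta\le s/2$ satisfy $2s+\beta<2$, and put $\mu_0=2s+\beta/2$. There are $\mu_1\in(\mu_0,2)$ and $p>0$ with the following property. Let $0<\lambda'<\lambda\le1$ and assume that $\|f\|_{2\beta,q_1;\lambda}\le N$. Let $g$ be smooth and rapidly decaying in $v$, together with its derivatives, and let it solve
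\[
\D g=Q(f,g)+h\qquad\text{on }J_\lambda\times\T^d\times\R^d.
\]
Then, with a constant $C$ that also depends on $N$,
\[
\|g\|_{\mu_1,-p;\lambda'}\le C(\lambda-\lambda')^{-2/s}\cN,\qquad\text{where }\cN=\|g\|_{\mu_0,0;\lambda}+\ell^{2s}\|h\|_{2\beta,0;\lambda}.
\]
\end{prop}

\begin{proof}
Fix $t_0\in J_{\lambda'}$, a point $(x_0,v_0)$, and $r=\eps\ell$ with $0<\eps\le1$. In this proof, $\preceq$ denotes an inequality up to a factor $CV^C$. By \eqref{e:LP}, it suffices to show that
\begin{equation}\label{e:goal}
|(\psi_r*g)(t_0,x_0,v_0)|\preceq(\lambda-\lambda')^{-2/s}\eps^{\mu_1}\cN.
\end{equation}
This is clear if $\eps^s>\lambda-\lambda'$, so we assume that $\eps^s\le\lambda-\lambda'$. Set
\[
n_0=q_1+2,\qquad\nu=\min\big(s,\beta/(4n_0)\big),\qquad R=\eps^{-\nu}.
\]
We use the map \eqref{e:T} with $\varkappa=1$ and $T_0=I$, for $t\in[-R,0]$. Since $Rr^{2s}\le\eps^s\ell^{2s}$, the time $\bar t$ stays in $J_\lambda$.

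\medskip
\textsc{Step 1: freezing the kernel.}
Let $u=g\circ\cT$. We freeze the kernel along the characteristic:
\[
K_t(w)=r^{d+2s}K_{f(\bar t,X(\bar t),\cdot)}(\dot X(\bar t),rw)\preceq|w|^{-d-2s},\qquad L_tu=\frac12\int_{|w|\le R}\delta_w^2u\,K_t(w)\dd w.
\]
The truncation at $R$ matters when $s$ is small. Longer jumps would carry the test function below to places where the force differs too much from its frozen value.

For $z=(x,v)$, let $a=(r^{1+2s}x,rv)$. By translation invariance,
\[
Q(f,g)(\cT(t,z))=\big[Q(f,g(\cdot+a))+Q(\delta_af,g(\cdot+a))\big](\cT(t,0)).
\]
Together with \eqref{e:Q} and \eqref{e:chain}, this gives
\begin{equation}\label{e:frozen}
\partial_tu+v\cdot\nabla_xu-L_tu=S_1+S_2+S_3-\mathbf e\cdot\nabla_vu,
\end{equation}
where $\mathbf e=r^{2s-1}\tilde F$ and
\begin{align*}
S_1&=\frac12\int_{|w|>R}\delta_w^2u\,K_t(w)\dd w+r^{2s}c_b(f*|\cdot|^\gamma)(\cT(t,0))\,u,\\
S_2&=r^{2s}Q(\delta_af,g(\cdot+a))(\cT(t,0)),\qquad S_3=r^{2s}h\circ\cT.
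\end{align*}

For $\Phi$ on $\R^{2d}$, put $[\Phi]=\sup_{z,z'}|\delta_{z'}^2\Phi(z)|/\|z'\|^{\mu_0}$. The operator in $S_1$ commutes with translations in $z$, and $r\le\eps\le1/R$. Hence
\begin{equation}\label{e:b1}
[u(t)]\lesssim\eps^{\mu_0}\cN,\qquad[S_1(t)]\preceq R^{-2s}\eps^{\mu_0}\cN.
\end{equation}
The hypothesis on $f$ gives $\|\delta_af\|_{0,q_1}\lesssim(\eps\|z\|)^\beta\br v^{q_1}$, and we bound $S_2$ by \eqref{e:Q0} with $q=0$. By \eqref{e:F}, $\dive_v\mathbf e=0$ and $|\mathbf e|\lesssim Vr^{2s}\|z\|$. Since $\beta\le\mu_0/2$, we also have $|u(t,z)-u(t,0)|\lesssim(\eps\|z\|)^\beta\cN$. Altogether,
\begin{equation}\label{e:b2}
|S_2|+|S_3-S_3(t,0)|+|\mathbf e|\,|u-u(t,0)|\preceq\eps^{2s+\beta}\br z^{n_0}\cN.
\end{equation}

\medskip
\textsc{Step 2: the test function.}
For $0\le t\le R$, let $\Gamma_t$ solve the adjoint problem
\[
\partial_t\Gamma_t=v\cdot\nabla_x\Gamma_t+L_{-t}\Gamma_t,\qquad\Gamma_0=\psi.
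\]
Its Fourier transform is
\[
\hat\Gamma_t(\xi,\eta)=\hat\psi(\xi,\eta-t\xi)\exp\Big(-\int_0^tm_{t'}\big(\eta-(t-t')\xi\big)\dd t'\Big),\qquad m_t(\eta)=\int_{|w|\le R}(1-\cos w\cdot\eta)K_{-t}(w)\dd w.
\]
Split $m=m^0+m^1$, where $m^0$ is the contribution of $|w|\le1$. Then $\Gamma_t=\Gamma_t^0*\pi_t$, where $\Gamma_t^0$ is given by the same formula with $m^0$ in place of $m$.

The exponential built from $m^1$ is the Fourier transform of a compound Poisson probability measure $\pi_t$. Its intensity is the image of $\mathbf 1_{1<|w|\le R}K_{-t'}(w)\dd w\dd t'$ under $(t',w)\mapsto(-(t-t')w,w)$. This intensity has mass $\preceq t$ and is supported in $|z|\le R\br t$. Therefore
\begin{equation}\label{e:pi}
\int\br z^{n_0}\dd\pi_t\preceq\big(R\br t^2\big)^{n_0}.
\end{equation}

We turn to $\Gamma^0_t$. The directions of the cone in Lemma~\ref{l:cone} have measure $\gtrsim1/V$. So the integral of $(\omega\cdot e)^2$ over these directions $\omega$ is $\gtrsim V^{-3}$ for every unit vector $e$. Restricting to $|w|\le\min(\eps_0,1/|\eta|)$, we find
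\[
m_t^0(\eta)\ge cV^{-C}\min(1,|\eta|^2).
\]
On the support of $\hat\Gamma_t^0$, the point $(\xi,\eta_0)=(\xi,\eta-t\xi)$ lies in a fixed compact set that avoids the origin. For $t\ge1$, it follows that
\[
\int_0^t\min\big(1,|\eta_0+t'\xi|^2\big)\dd t'\gtrsim t\min\big(1,|\eta_0|^2+t^2|\xi|^2\big)\gtrsim t.
\]
Moreover, every derivative of $m_t^0$ of positive order is $\preceq\br\eta$. Hence each derivative of $\hat\Gamma_t^0$ is $\preceq\br t^C\exp(-cV^{-C}t)$, and $\hat\Gamma_t^0$ is supported in a ball of radius $C\br t$. We deduce that, for every $n$,
\begin{equation}\label{e:G0}
\int\br z^n\big(|\Gamma_t^0|+|\nabla\Gamma_t^0|\big)\dd z\preceq\br t^{-n}.
\end{equation}

The function $\Gamma_t^0$ is even and has zero integral. Consequently,
\[
\int\Gamma_t^0(z')\Phi(z+z')\dd z'=\frac12\int\Gamma_t^0(z')\,\delta_{z'}^2\Phi(z)\dd z'.
\]
Integrating against $\pi_t$ gives the first estimate below. The second follows from \eqref{e:pi} and \eqref{e:G0}.
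\begin{equation}\label{e:G}
\Big|\int\Gamma_t\Phi\dd z\Big|\preceq\br t^{-2}[\Phi],\qquad\int\br z^{n_0}\big(|\Gamma_t|+|\nabla\Gamma_t|\big)\dd z\preceq R^{n_0}\br t^{-2}.
\end{equation}

\medskip
\textsc{Step 3: conclusion.}
We multiply \eqref{e:frozen} by $\Gamma_{-t}$ and integrate. Using $\int\Gamma_{-t}\dd z=0$ and $\dive_v\mathbf e=0$, we get
\begin{align*}
(\psi_r*g)(t_0,x_0,v_0)={}&\int\Gamma_R\,u(-R)\dd z+\int_{-R}^0\!\int\Gamma_{-t}S_1\dd z\dd t\\
&+\int_{-R}^0\!\int\Big[\Gamma_{-t}\big(S_2+S_3-S_3(t,0)\big)+\big(u-u(t,0)\big)\,\mathbf e\cdot\nabla_v\Gamma_{-t}\Big]\dd z\dd t.
\end{align*}
By \eqref{e:b1} and \eqref{e:G}, the first line is $\preceq R^{-2s}\eps^{\mu_0}\cN$ in absolute value. By \eqref{e:b2} and \eqref{e:G}, the second line is $\preceq R^{n_0}\eps^{2s+\beta}\cN\le\eps^{\mu_0+\beta/4}\cN$. This proves \eqref{e:goal} with $\mu_1=\mu_0+\min(2s\nu,\beta/4)$.
\end{proof}

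\section{The proof of Theorem~\ref{t:main}}\label{s:proof}

\subsection{Smoothness at a given scale}

We keep the notation of Section~\ref{s:global}. For a multi-index $k$ in $(x,v)$, we write $f_k=\ell^{\deg k}\partial^kf$.

\begin{prop}\label{p:scale}
Assume \eqref{e:hyp}, and let $\lambda_m=2^{-m-2}$. For every integer $m\ge0$ there is $\mu^{(m)}\in(2s,2)$ such that
\[
\|f_k\|_{\mu^{(m)},q;\lambda_m}\le C_{m,q}\qquad\text{for all }|k|\le m\text{ and }q\ge0.
\]
\end{prop}

\begin{proof}
We argue by induction on $m$. Choose $0<\beta\le\min(s/2,\alpha/4)$ with $2s+\beta<2$. If $m\ge1$, we also require $2s+4\beta<\mu^{(m-1)}$. By Proposition~\ref{p:holder}, we may apply Proposition~\ref{p:schauder} with any $\lambda\le\lambda_{m-1}$. Let $\mu_0,\mu_1,p$ be its exponents. For $\lambda_m\le\lambda\le\lambda_{m-1}$, set
\[
Z(\lambda)=1+\max_{|k|=m}\|f_k\|_{\mu_1,-p;\lambda}.
\]
This quantity is finite by Definition~\ref{d:sol}.

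\medskip
\textsc{Step 1: interpolation.}
We claim that there is $\vartheta<1$ such that, for every $q\ge0$,
\begin{equation}\label{e:sub}
\max_{|k|=m}\|f_k\|_{\mu_0,q;\lambda}\le C_qZ(\lambda)^\vartheta.
\end{equation}
By \eqref{e:interp}, it is enough to prove such a bound for the norms $\|f_k\|_{0,q;\lambda}$. For $m=0$, this is Proposition~\ref{p:decay}.

For $m\ge1$, write $k=k'+e$ with $e$ a coordinate vector of $\R^{2d}$. For $0<\eta\le1$, put $a_\eta=\eta\ell^{\deg e}e$. Then $\delta_{a_\eta}f_{k'}=\int_0^\eta f_k(\cdot+a_{\eta'})\dd\eta'$. With $\mu=\mu_1/(2+4s)$, the induction hypothesis gives, for every $n$,
\[
|f_k|\le C_n\eta^{-1}\br v^{-n}+Z(\lambda)\br v^p\eta^\mu.
\]
We choose $\eta=Z(\lambda)^{-1/(1+\mu)}\br v^{-(p+q)/\mu}$ and $n=q+(p+q)/\mu$. This gives $\|f_k\|_{0,q;\lambda}\le C_qZ(\lambda)^{1/(1+\mu)}$, and the claim follows.

\medskip
\textsc{Step 2: the differentiated equation.}
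For $|k|=m$, we have $\D f_k=Q(f,f_k)+h_k$. By the Leibniz rule, $\ell^{2s}h_k$ is a linear combination of terms of three types:
\[
\ell^{2s}Q(f_j,f_{k-j}),\qquad f_{k-e_{v_i}+e_{x_i}},\qquad\big(\ell^{2s-1+\deg j}\partial^jF_i\big)f_{k-j+e_{v_i}},
\]
where $0\ne j\le k$, and where the second type occurs only if $k_{v_i}\ge1$. In particular, $h_k=0$ when $m=0$.

In a term of the first type, $|k-j|\le m-1$. We bound it by \eqref{e:Qmu} with $\mu'=4\beta$, $\mu=\mu^{(m-1)}$ and $q=3$. A term of the second type is a derivative of order $m$.

For the third type, we claim that
\begin{equation}\label{e:dF}
\|\ell^{2s-1+\deg j}\partial^jF\|_{2\beta,-1;\lambda}\lesssim1.
\end{equation}
This is clear for the external fields, because $\deg j\ge1$. The self-consistent field contributes only if $j=j'+e_{x_i}$ consists of $x$-derivatives. In that case,
\[
-\ell^{2s-1+\deg j}\partial^j\nabla\phi=\varsigma\,\ell^{4s}\,\partial_{x_i}\nabla\Delta^{-1}\Big(\varphi-\int_{\T^d}\varphi\dd x\Big),\qquad\varphi=\int f_{j'}\dd v.
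\]
Since $|j'|\le m-1$ and $\mu^{(m-1)}/2>s$, the induction hypothesis gives $\|\varphi\|_{C^{s/(1+2s)}(\T^d)}\lesssim\ell^{-s}$. By the classical Schauder estimate for the Laplacian, the expression above is bounded in $C^{s/(1+2s)}(\T^d)$. Since $2\beta\le s$, this proves \eqref{e:dF}.

We now use the product inequality in \eqref{e:interp}, the induction hypothesis and $4\beta\le\mu_0$. They give
\[
\ell^{2s}\|h_k\|_{2\beta,0;\lambda}\lesssim1+\max_{|k'|=m}\|f_{k'}\|_{\mu_0,q_1+3;\lambda}\lesssim Z(\lambda)^\vartheta.
\]

\medskip
\textsc{Step 3: absorption.}
Proposition~\ref{p:schauder} and \eqref{e:sub} yield
\[
Z(\lambda')\le C(\lambda-\lambda')^{-2/s}Z(\lambda)^\vartheta\qquad\text{for }\lambda_m\le\lambda'<\lambda\le\lambda_{m-1}.
\]
We iterate along the sequence $\lambda_{m-1}(1-2^{-i-1})$, $i\ge0$. Since $Z(\lambda_{m-1})<\infty$, we obtain
\[
\ln Z(\lambda_m)\le C\sum_{i\ge0}(1+i)\vartheta^i\le C'.
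\]
By \eqref{e:sub}, the statement holds with $\mu^{(m)}=\mu_0$.
\end{proof}

\subsection{Removing the hypothesis on the gradient}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $0<\tau\le1$ and $\tau<T'<T$. Set
\[
\omega(t)=\min(1,t-\tau)^{1/(2s)},\qquad Y=\max_{\tau\le t\le T'}\omega(t)\|\nabla_vf(t)\|_{L^\infty}.
\]
Suppose that $Y\ge1$. Let the maximum be attained at $t_*$, and put $\omega_*=\omega(t_*)$. On $[t_*-\omega_*^{2s}/2,t_*]$, we have $|\nabla_vf|\le2^{1/(2s)}Y/\omega_*$. Choose
\[
\ell=2^{-1/(2s)}\omega_*Y^{-1/(1+2s)}.
\]
Then $\ell^{2s}\le\omega_*^{2s}/2$, and
\[
\ell^{1+2s}\cdot2^{1/(2s)}Y/\omega_*=\omega_*^{2s}/2\le1.
\]
So \eqref{e:hyp} holds. Proposition~\ref{p:scale} with $m=1$ gives
\[
Y=\omega_*\|\nabla_vf(t_*)\|_{L^\infty}\le C\omega_*/\ell\le C'Y^{1/(1+2s)}.
\]
Therefore $Y$ is bounded independently of $T'$, and $|\nabla_vf|\lesssim1$ on $[2\tau,T)$.

It follows that \eqref{e:hyp} holds for one fixed scale $\ell\gtrsim1$ and every $t_*\in[3\tau,T)$. Proposition~\ref{p:scale} then bounds $\br v^q\partial^kf$ on $[3\tau,T)$, for all $q$ and all derivatives in $(x,v)$.

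Time derivatives are recovered from $\partial_tf=Q(f,f)-v\cdot\nabla_xf-F\cdot\nabla_vf$, by induction on their number. At each step, we differentiate this identity and estimate the collision terms by \eqref{e:Q0} with $\ell=1$. The derivatives of $\partial_t^j\nabla\phi$ are controlled by those of $\partial_t^j\rho$. Since $\tau$ is arbitrary, the proof is complete.
\end{proof}

\subsection{Convergence to equilibrium}

We follow the classical compactness argument; compare \cite{DD}.

\begin{proof}[Proof of Corollary~\ref{c:eq}]
Let $t_n\to\infty$. By Theorem~\ref{t:main}, a subsequence of $f(t_n+\cdot)$ converges in all the norms of the statement, locally uniformly in time. The limit $g$ solves the system for all $t\in\R$, and its mass density is at least $m_0$.

The force conserves entropy, and the total entropy is bounded below. By the $H$ theorem, the entropy production of $f$ is integrable in time. By Fatou's lemma, that of $g$ vanishes. Hence $g$ is a local Maxwellian \cite[Chapter 1]{Vil}:
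\[
\ln g=\mathsf a(t,x)+\mathsf b(t,x)\cdot v+\mathsf c(t,x)|v|^2,\qquad\mathsf c<0.
\]
Let $\rho$ and $\phi$ now denote the density and the potential of $g$. Identifying the powers of $v$ in $\D\ln g=0$, we find
\[
\nabla\mathsf c=0,\qquad\nabla\mathsf b+\nabla\mathsf b^{T}=-2\,\partial_t\mathsf c\,I,\qquad\partial_t\mathsf b+\nabla(\mathsf a-2\mathsf c\phi)=0.
\]
Integrating the second equation over $\T^d$ gives $\partial_t\mathsf c=0$. Korn's identity then shows that $\mathsf b$ does not depend on $x$. Integrating the third equation gives $\partial_t\mathsf b=0$, so that $\rho=C(t)e^{2\mathsf c\phi}$.

Thus $\rho$ is a decreasing function of $\phi$, and
\[
\int_{\T^d}|\nabla\phi|^2\dd x=\varsigma\int_{\T^d}\phi\Big(\rho-\int_{\T^d}\rho\Big)\dd x\le0.
\]
It follows that $\nabla\phi=0$ and that $g$ does not depend on $x$. The conservation of mass, momentum and total energy gives $g=M$. Since the sequence $(t_n)$ was arbitrary, the corollary follows.
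\end{proof}

\end{document}
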